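\documentclass[11pt,leqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{dfn}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\pd}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bn}{\mathbf{n}}

\begin{document}

\title{\bf A short proof of existence and uniqueness for the\\
second order $p$-elastic flow of closed planar curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Okabe, Pozzi and Wheeler proved that the second order gradient flow of the
$p$-elastic energy of closed inextensible planar curves has a weak solution for
a short time if $1<p<\infty$, and a unique global one if $p=2$. We give a short
self-contained proof of both theorems, in which each time step is a convex
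minimization under the linearized closedness condition. The proof gives a
unique global solution for every $p\in(1,\infty)$ and every initial datum of
finite energy.
\end{abstract}

\tableofcontents

\section{Introduction}

For $1<p<\infty$, the $p$-elastic energy of a closed planar curve $\gamma$ with
arc length $s$ and curvature $\kappa$ is
\[
E_p(\gamma):=\frac1p\int_\gamma|\kappa|^p\,ds .
\]
If $\theta$ is the tangent angle of $\gamma$, then $\kappa=\theta_s$. The
$L^2$-gradient flow of $E_p$ in the variable $\theta$ is therefore a parabolic
$p$-Laplace equation, with a nonlocal Lagrange multiplier that keeps the curve
closed. The purpose of this note is to give a short proof of the main theorems
of Okabe--Pozzi--Wheeler \cite{OPW} on this flow.

\bigskip

For $p=2$ the flow was introduced by Wen \cite{Wen}. It was extended to open
curves by Lin--Lue--Schwetlick \cite{LLS} and to heterogeneous wires by
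Dall'Acqua--Langer--Rupp \cite{DLR}. For general $p$, the work closest to ours
besides \cite{OPW} is that of Novaga--Pozzi \cite{NP}. They obtain long time
existence for theta-networks by an implicit scheme that imposes the nonlinear
constraint exactly. The gradient flow of $E_p$ in the variable $\gamma$ is a
different problem, of fourth order; see \cite{BHV,OW}.

\bigskip

We now state the results. Fix a length $L>0$ and an integer rotation index
$\eta\ge1$. Put $I:=(0,L)$, $\phi(s):=2\pi\eta s/L$, and
\[
X:=W^{1,p}_{\rm per}(I)=\{u\in W^{1,p}(I)\mid u(0)=u(L)\}.
\]
The scalar product and norm of $L^2(I)$ are written $\langle\cdot,\cdot\rangle$
and $\|\cdot\|$. To $u\in X$ we associate the angle $\theta:=u+\phi$ and
\begin{gather*}
\bt(u):=(\cos\theta,\sin\theta),\qquad
\bn(u):=(-\sin\theta,\cos\theta),\qquad
G(u):=\int_I\bt(u)\,ds,\\
F(u):=\frac1p\int_I|\theta_s|^p\,ds,\qquad
F'(u)\psi:=\int_I|\theta_s|^{p-2}\theta_s\,\psi_s\,ds\quad(\psi\in X).
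\end{gather*}
The curve with unit tangent $\bt(u)$ has energy $F(u)$, and it is closed exactly
when $G(u)=0$. In vector notation, the problem of \cite{OPW} is
\begin{equation}\label{eq:P}\tag{P}
\begin{cases}
\pd_tu=(|\theta_s|^{p-2}\theta_s)_s-\tilde\lambda(u)\cdot\bn(u),\\[1mm]
\displaystyle\tilde\lambda(u)=A(u)^{-1}\int_I|\theta_s|^p\,\bt(u)\,ds,
\qquad A(u):=\int_I\bn(u)\otimes\bn(u)\,ds,\\[2mm]
u(\cdot,0)=u_0,
\end{cases}
\end{equation}
for an initial datum with
\begin{equation}\label{eq:data}
u_0\in X,\qquad G(u_0)=0 .
\end{equation}
We use the notion of solution of \cite[Definition 1.1]{OPW}. Elements of
$H^1(0,T;L^2(I))$ are identified with their representatives in
$C([0,T];L^2(I))$.

\begin{dfn}\label{def:WS}
A weak solution of \eqref{eq:P} on $[0,T)$ is a map $u$ with these properties:
\begin{enumerate}
\item[{\rm (i)}] $u\in L^\infty(0,T;X)\cap H^1(0,T;L^2(I))$;
\item[{\rm (ii)}] for some $\lambda\in L^2(0,T;\R^2)$, called the multiplier,
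and all $\psi\in L^\infty(0,T;X)$,
\begin{equation}\label{eq:weak}
\int_0^T\Big[\langle\pd_tu+\lambda\cdot\bn(u),\psi\rangle+F'(u)\psi\Big]\,dt=0;
\end{equation}
\item[{\rm (iii)}] $G(u(t))=0$ for every $t\in[0,T)$;
\item[{\rm (iv)}] $u(0)=u_0$.
\end{enumerate}
\end{dfn}

Throughout, we write
\[
q:=\frac p{p-1},\qquad R:=\|(u_0+\phi)_s\|_{L^p(I)},\qquad
\Lambda:=R^p\Big(\frac R{\pi\eta}\Big)^q .
\]

\begin{thm}\label{thm:1}
Let $1<p<\infty$ and let $u_0$ satisfy \eqref{eq:data}. For every $T>0$ there is
a weak solution $u$ of \eqref{eq:P} on $[0,T)$. It satisfies $F(u(t))\le F(u_0)$
for all $t$, and $u(t)\to u_0$ in $X$ as $t\downarrow0$. Its multiplier satisfies
$\lambda(t)=\tilde\lambda(u(t))$ and $|\lambda(t)|\le\Lambda$ for almost every
$t$.
\end{thm}

\begin{thm}\label{thm:2}
Under the same assumptions, the weak solution on $[0,T)$ and its multiplier are
unique for every $T>0$. Hence \eqref{eq:P} has exactly one global-in-time weak
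solution.
\end{thm}

These statements contain Theorems 1.1 and 1.2 of \cite{OPW}. The first of those
gives existence for some $T>0$. The second gives global existence and uniqueness
for $p=2$ and $u_0\in W^{2,2}_{\rm per}(I)$. For $p\ne2$, long time existence is
to be expected in view of \cite{NP}. Uniqueness for $p\neq2$ is obtained in
\cite{OPW} only for $p>2$ and curves close to a circle, and we have not found
the general case in the literature.

\bigskip

The three existence proofs differ in how they treat the constraint. In
\cite{OPW} the multiplier is frozen at the value of $\tilde\lambda$ at the
previous step. The discrete energy is then not known to decrease, and closedness
has to be recovered by passing to the limit in the formula for $\tilde\lambda$.
Global existence requires Lipschitz estimates for $\tilde\lambda$ and higher
order estimates for the velocities. With the exact constraint, as in \cite{NP},
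the energy decreases. However, one needs the multiplier rule for a nonlinear
constraint, and the discrete velocity enters the linear system for the
multiplier. Both papers bound the determinant of $A$ from below by means of a
modulus of continuity of $\theta$.

Here we only ask that the discrete velocity be orthogonal to the two components
of the previous normal. Each step is then a convex problem on an affine space,
and its multiplier exists by linear algebra. When the equation is tested with
that normal, the velocity drops out, so the multiplier is bounded by the
constant $\Lambda$ for all time. One application of H\"older's inequality
replaces the determinant estimate. Taylor's formula gives both closedness and
uniqueness. We need no continuity property of $\tilde\lambda$, no regularity of
the minimizers beyond $X$, and no interpolation inequality. The tools taken for
granted are the direct method, the compact embedding $X\subset L^2(I)$, the
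Arzel\`a--Ascoli theorem, basic facts on weak convergence, and Gronwall's lemma.

Several of the ideas are borrowed. Time stepping with a linearized constraint
comes from numerical analysis, where Alouges \cite{Alouges} and Bartels
\cite{Bartels} used it for pointwise unit length constraints. Our estimates
\eqref{eq:energy} and \eqref{eq:drift} are the analogues of those of Bartels; see
also \cite[Section 1.1]{BartelsSurvey}. Determining the multiplier by testing
with the normal goes back to \cite{Wen}. Passing to the limit through a convexity
inequality is a form of Minty's trick, also used in \cite[Section 3.2]{OPW}. That
a quadratic bound on the bending of a constraint leads to uniqueness is a
principle from the theory of nonconvex evolution problems \cite{DMT,MST}. No
result of these papers is used in the proofs.

Section~\ref{sec:2} contains two elementary inequalities. Theorem~\ref{thm:1} is
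proved in Section~\ref{sec:3} and Theorem~\ref{thm:2} in Section~\ref{sec:4}.

\subsection{Motivation}

The following formal computation explains the choice of scheme. Differentiating
$G(u)=0$ in time gives
\begin{equation}\label{eq:orth}
\int_I\pd_tu\;\bn(u)\,ds=0 .
\end{equation}
Thus the two terms $\pd_tu$ and $\lambda\cdot\bn(u)$ in \eqref{eq:weak} are
orthogonal in $L^2(I)$. Testing the equation with each of them gives
\[
\|\pd_tu\|^2=-\frac d{dt}F(u),\qquad
\|\lambda\cdot\bn(u)\|^2=\int_I|\theta_s|^p\,\lambda\cdot\bt(u)\,ds .
\]
The first identity controls the energy and the second controls the multiplier.
Both use only \eqref{eq:orth}, and not the condition $G(u)=0$ itself. We
therefore discretize \eqref{eq:orth}, and allow the approximating curves to open
slightly.

\section{Notation and preliminary estimates}\label{sec:2}

We give $X$ the norm $\|u\|+\|u_s\|_{L^p(I)}$, which is equivalent to the usual
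one. The space $X$ is separable, reflexive and compactly embedded in $L^2(I)$.
The functional $F$ is convex and continuous on $X$, with G\^ateaux derivative
$F'$. Hence, for $u,w\in X$,
\begin{equation}\label{eq:convex}
F(w)\ge F(u)+F'(u)(w-u),\qquad (F'(u)-F'(w))(u-w)\ge0 .
\end{equation}
The maps $\bt$, $\bn$ and $G$ are Lipschitz continuous with respect to the
$L^2$-norm. Since $\theta(L)-\theta(0)=2\pi\eta$, we also have
\begin{equation}\label{eq:normal}
\mu\cdot\bn(u)\in X,\qquad(\mu\cdot\bn(u))_s=-\theta_s\,\mu\cdot\bt(u)
\qquad(u\in X,\ \mu\in\R^2).
\end{equation}

\begin{lem}\label{lem:taylor}
For all $u,w\in L^2(I)$,
\[
\Big|G(w)-G(u)-\int_I(w-u)\,\bn(u)\,ds\Big|\le\frac12\|w-u\|^2 .
\]
\end{lem}

\begin{proof}
The second derivative of $x\mapsto(\cos x,\sin x)$ has length one. By Taylor's
formula, $|\bt(w)-\bt(u)-(w-u)\bn(u)|\le\frac12|w-u|^2$ pointwise. Integrate
over $I$.
\end{proof}

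\begin{lem}\label{lem:holder}
For all $u\in X$ and $\mu\in\R^2$,
\[
\mu\cdot A(u)\mu=\|\mu\cdot\bn(u)\|^2\ge
\Big(\frac{\pi\eta}{\|\theta_s\|_{L^p(I)}}\Big)^q|\mu|^2 .
\]
In particular $A(u)$ is invertible.
\end{lem}

\begin{proof}
By homogeneity we may take $\mu=(\cos\alpha,\sin\alpha)$, so that
$\mu\cdot\bn(u)=\sin(\alpha-\theta)$. We use the chain rule with
$\theta(L)-\theta(0)=2\pi\eta$, and then H\"older's inequality with
$|\sin|^{2q}\le\sin^2$:
\[
\pi\eta=\int_I\sin^2(\alpha-\theta)\,\theta_s\,ds
\le\Big(\int_I\sin^2(\alpha-\theta)\,ds\Big)^{1/q}\|\theta_s\|_{L^p(I)} .
\qedhere
\]
\end{proof}

\section{Existence via minimizing movements}\label{sec:3}

\subsection{Discretization}

Fix $T>0$ and let $\tau=T/m$, where $m$ is a positive integer. Set $u^0:=u_0$.
For $i=1,\dots,m$, given $u^{i-1}\in X$, define
\[
Y^i:=\Big\{\psi\in X\ \Big|\ \int_I\psi\,\bn(u^{i-1})\,ds=0\Big\},
\]
and let $u^i$ solve
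\begin{equation}\tag{M$_i$}
\min\Big\{F(u)+\frac1{2\tau}\|u-u^{i-1}\|^2\ \Big|\ u\in u^{i-1}+Y^i\Big\}.
\end{equation}
A minimizer exists, because the functional is convex, continuous and coercive
on a closed affine subspace of a reflexive space. The discrete velocity
$V^i:=(u^i-u^{i-1})/\tau$ belongs to $Y^i$.

By minimality, the linear form $\psi\mapsto\langle V^i,\psi\rangle+F'(u^i)\psi$
vanishes on $Y^i$. It is therefore a linear combination of the two linear forms
that define $Y^i$. In other words, there is $\lambda^i\in\R^2$ with
\begin{equation}\label{eq:EL}
\langle V^i+\lambda^i\cdot\bn(u^{i-1}),\psi\rangle+F'(u^i)\psi=0
\qquad\text{for all }\psi\in X .
\end{equation}
By \eqref{eq:convex} this implies
\begin{equation}\label{eq:VI}
F(w)+\langle V^i+\lambda^i\cdot\bn(u^{i-1}),w-u^i\rangle\ge F(u^i)
\qquad\text{for all }w\in X .
\end{equation}

\begin{lem}\label{lem:bounds}
For $i=1,\dots,m$ we have
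\begin{align}
F(u^i)+\tau\sum_{j=1}^i\|V^j\|^2&\le F(u_0),\label{eq:energy}\\
|G(u^i)|&\le\frac\tau2F(u_0),\label{eq:drift}\\
|\lambda^i|&\le\Lambda .\label{eq:mult}
\end{align}
\end{lem}

\begin{proof}
Put $g:=\lambda^i\cdot\bn(u^{i-1})$. Since $V^i\in Y^i$, we have
$\langle V^i,g\rangle=0$.

The choice $w=u^{i-1}$ in \eqref{eq:VI} thus gives
$F(u^i)+\tau\|V^i\|^2\le F(u^{i-1})$, and \eqref{eq:energy} follows by summation.

Lemma~\ref{lem:taylor} and $V^i\in Y^i$ give
$|G(u^i)-G(u^{i-1})|\le\frac12\tau^2\|V^i\|^2$. Summing, and using $G(u_0)=0$ and
\eqref{eq:energy}, we obtain \eqref{eq:drift}.

By \eqref{eq:energy}, $\|(u^j+\phi)_s\|_{L^p(I)}\le R$ for $j=0,\dots,m$. We now
apply, in this order, Lemma~\ref{lem:holder}, equation \eqref{eq:EL} with
$\psi=g$, H\"older's inequality and \eqref{eq:normal}:
\[
\Big(\frac{\pi\eta}R\Big)^q|\lambda^i|^2\le\|g\|^2=-F'(u^i)g
\le R^{p-1}\|g_s\|_{L^p(I)}\le R^p|\lambda^i| .
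\]
This proves \eqref{eq:mult}.
\end{proof}

\subsection{Convergence}

We first check that a weak solution automatically has the multiplier prescribed
in \eqref{eq:P}.

\begin{lem}\label{lem:formula}
If $u$ is a weak solution with multiplier $\lambda$, then
$\lambda(t)=\tilde\lambda(u(t))$ for almost every $t$.
\end{lem}

\begin{proof}
As a map into $L^2(I)$, $u$ is differentiable at almost every $t$. At such a
time, apply Lemma~\ref{lem:taylor} to $u(t)$ and $u(t+h)$, divide by $|h|$ and
let $h\to0$. In view of (iii), this gives \eqref{eq:orth}. Now take
$\psi=\mu(t)\cdot\bn(u)$ in \eqref{eq:weak}, with arbitrary
$\mu\in L^\infty(0,T;\R^2)$. By \eqref{eq:orth} and \eqref{eq:normal} we find
$A(u)\lambda=\int_I|\theta_s|^p\,\bt(u)\,ds$ almost everywhere. The matrix $A(u)$
is invertible by Lemma~\ref{lem:holder}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
For $t\in((i-1)\tau,i\tau]$ define
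\begin{gather*}
u_\tau(t):=u^{i-1}+(t-(i-1)\tau)V^i,\\
\tilde u_\tau(t):=u^i,\qquad\tilde U_\tau(t):=u^{i-1},\qquad
\lambda_\tau(t):=\lambda^i ,
\end{gather*}
and let $u_\tau$, $\tilde u_\tau$, $\tilde U_\tau$ equal $u_0$ at $t=0$.

\smallskip
\emph{Step 1: compactness.} By \eqref{eq:energy},
$\int_0^T\|\pd_tu_\tau\|^2\,dt\le F(u_0)$, and so
\begin{equation}\label{eq:equi}
\|u_\tau(t)-u_\tau(t')\|^2\le F(u_0)\,|t-t'|\qquad(t,t'\in[0,T]).
\end{equation}
Moreover $F(u_\tau(t))\le F(u_0)$ by convexity. Thus all the values $u_\tau(t)$
lie in one bounded subset of $X$, which is relatively compact in $L^2(I)$. By the
Arzel\`a--Ascoli theorem and \eqref{eq:mult}, along a subsequence $\tau\to0$,
\begin{align*}
u_\tau&\to u&&\text{in }C([0,T];L^2(I))\text{ and weakly in }H^1(0,T;L^2(I)),\\
\lambda_\tau&\to\lambda&&\text{weakly$*$ in }L^\infty(0,T;\R^2),
\text{ with }|\lambda|\le\Lambda\text{ a.e.}
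\end{align*}
By \eqref{eq:equi}, $\tilde u_\tau(t)$ and $\tilde U_\tau(t)$ also converge to
$u(t)$ in $L^2(I)$, uniformly in $t$. Being bounded in $X$, they converge weakly
in $X$ as well. Hence
\begin{equation}\label{eq:lsc}
F(u(t))\le\liminf_{\tau\to0}F(\tilde u_\tau(t))\le F(u_0)
\qquad\text{for all }t\in[0,T].
\end{equation}
The map $u$ is bounded in $X$ and continuous in $L^2(I)$. It is therefore weakly
continuous, and in particular measurable, with values in $X$. This proves (i).
Property (iii) follows from \eqref{eq:drift}, and (iv) from $u_\tau(0)=u_0$. As
$t\downarrow0$, the functions $\theta_s(t)$ converge weakly in $L^p(I)$ to
$\theta_s(0)$, and by \eqref{eq:lsc} their norms do not exceed that of the limit.
Since $L^p(I)$ is uniformly convex, $u(t)\to u_0$ in $X$.

\smallskip
\emph{Step 2: the equation.} Since $\bn(\tilde U_\tau)\to\bn(u)$ in $L^2(I)$
uniformly in $t$, we have
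\[
f_\tau:=\pd_tu_\tau+\lambda_\tau\cdot\bn(\tilde U_\tau)\ \rightharpoonup\
f:=\pd_tu+\lambda\cdot\bn(u)\qquad\text{weakly in }L^2(0,T;L^2(I)).
\]
Let $\psi\in L^\infty(0,T;X)$ and $\ve\in\R$. Take $w=u(t)+\ve\psi(t)$ in
\eqref{eq:VI} and integrate in time:
\[
\int_0^T\Big[F(u+\ve\psi)+\langle f_\tau,u-\tilde u_\tau+\ve\psi\rangle\Big]\,dt
\ge\int_0^TF(\tilde u_\tau)\,dt .
\]
Let $\tau\to0$. On the left, $u-\tilde u_\tau\to0$ strongly in $L^2(0,T;L^2(I))$.
On the right we use \eqref{eq:lsc} and Fatou's lemma. The result is
\[
\int_0^T\Big[F(u+\ve\psi)+\ve\langle f,\psi\rangle\Big]\,dt\ge\int_0^TF(u)\,dt .
\]
So the left-hand side, as a function of $\ve$, has a minimum at $\ve=0$. It may
be differentiated there under the integral sign, because
$(|\theta_s|+|\psi_s|)^p$ is integrable on $I\times(0,T)$. The vanishing of the
derivative is \eqref{eq:weak}. This proves (ii), and Lemma~\ref{lem:formula}
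identifies the multiplier.
\end{proof}

\section{Uniqueness and long time existence}\label{sec:4}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Let $u$ and $w$ be any two weak solutions on $[0,T)$, with multipliers $\lambda$
and $\mu$. Since $G(u)=G(w)=0$, Lemma~\ref{lem:taylor} shows that at almost every
time
\[
|\langle\lambda\cdot\bn(u),u-w\rangle|\le\frac{|\lambda|}2\|u-w\|^2,\qquad
|\langle\mu\cdot\bn(w),u-w\rangle|\le\frac{|\mu|}2\|u-w\|^2 .
\]
Test both equations \eqref{eq:weak} with $\psi=(u-w)\chi_{(0,t)}$ and subtract.
The terms containing $F'$ contribute a nonnegative amount by \eqref{eq:convex}.
Hence
\[
\|u(t)-w(t)\|^2\le\|u(0)-w(0)\|^2+\int_0^t(|\lambda|+|\mu|)\,\|u-w\|^2\,dt' .
\]
As $|\lambda|+|\mu|\in L^1(0,T)$, Gronwall's lemma gives
\begin{equation}\label{eq:stab}
\|u(t)-w(t)\|^2\le\|u(0)-w(0)\|^2\exp\Big(\int_0^t(|\lambda|+|\mu|)\,dt'\Big).
\end{equation}
If $u(0)=w(0)$, then $u=w$, and $\lambda=\mu$ by Lemma~\ref{lem:formula}. In
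particular, the solutions given by Theorem~\ref{thm:1} for different $T$ agree
where both are defined. Together they form the unique solution on $[0,\infty)$.
\end{proof}

\begin{rem}
By uniqueness, every weak solution satisfies the bounds of Theorem~\ref{thm:1}.
Applying this with $u(t_0)$ as initial datum shows that $t\mapsto F(u(t))$ is
nonincreasing. Also, if $w$ is a weak solution with $F(w(0))\le F(u_0)$, then
\eqref{eq:stab} yields $\|u(t)-w(t)\|\le e^{\Lambda t}\|u_0-w(0)\|$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Alouges}
{\sc Alouges, F.}
A new algorithm for computing liquid crystal stable configurations: the harmonic
mapping case.
{\em SIAM J. Numer. Anal. 34} (1997), 1708--1726.

\bibitem{Bartels}
{\sc Bartels, S.}
A simple scheme for the approximation of the elastic flow of inextensible curves.
{\em IMA J. Numer. Anal. 33} (2013), 1115--1125.

\bibitem{BartelsSurvey}
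{\sc Bartels, S.}
Finite element simulation of nonlinear bending models for thin elastic rods and
plates. arXiv:1901.09835.

\bibitem{BHV}
{\sc Blatt, S., Hopper, C.~P., and Vorderobermeier, N.}
A minimising movement scheme for the $p$-elastic energy of curves.
{\em J. Evol. Equ. 22} (2022). arXiv:2101.10101.

\bibitem{DLR}
{\sc Dall'Acqua, A., Langer, L., and Rupp, F.}
A dynamic approach to heterogeneous elastic wires. arXiv:2205.06587.

\bibitem{DMT}
{\sc Degiovanni, M., Marino, A., and Tosques, M.}
Evolution equations with lack of convexity.
{\em Nonlinear Anal. 9} (1985), 1401--1443.

\bibitem{LLS}
{\sc Lin, C.-C., Lue, Y.-K., and Schwetlick, H.~R.}
The second-order $L^2$-flow of inextensible elastic curves with hinged ends in
the plane.
{\em J. Elasticity 119} (2015), 263--291.

\bibitem{MST}
{\sc Marino, A., Saccon, C., and Tosques, M.}
Curves of maximal slope and parabolic variational inequalities on non-convex
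constraints.
{\em Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 16} (1989), 281--330.

\bibitem{NP}
{\sc Novaga, M., and Pozzi, P.}
A second order gradient flow of $p$-elastic planar networks.
{\em SIAM J. Math. Anal. 52} (2020), 682--708.

\bibitem{OPW}
{\sc Okabe, S., Pozzi, P., and Wheeler, G.}
A gradient flow for the $p$-elastic energy defined on closed planar curves.
{\em Math. Ann. 378} (2020), 777--828. Numbering refers to arXiv:1811.06608.

\bibitem{OW}
{\sc Okabe, S., and Wheeler, G.}
The $p$-elastic flow for planar closed curves with constant parametrization.
{\em J. Math. Pures Appl. 173} (2023), 1--42.

\bibitem{Wen}
{\sc Wen, Y.}
$L^2$ flow of curve straightening in the plane.
{\em Duke Math. J. 70} (1993), 683--698.

\end{thebibliography}

\end{document}
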